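\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\co}[1]{\overline{#1}}
\DeclareMathOperator{\diag}{diag}

\title{Adjacency-degree algebras of graphs with few induced $P_4$s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_G$ be the space generated from the all-ones vector by the adjacency
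and degree matrices of a graph $G$, and let $W_G$ be the space of functions
that are constant on the stable cells of color refinement. Lu and Li proved
that $M_G=W_G$ for cographs and asked whether the same holds for
$P_4$-sparse graphs. These are the $(4,0)$-graphs and the $(5,1)$-graphs,
where a $(q,t)$-graph has at most $t$ induced four-vertex paths in any set
of at most $q$ vertices. We determine the whole range: all $(q,t)$-graphs
satisfy $M_G=W_G$ if and only if $t\le\min\{q-4,5\}$. The equality also
holds for all $P_4$-tidy graphs and all tree-cographs. Within these
classes, homomorphism counts from caterpillars determine those from trees.
We answer two further questions of Lu and Li in the negative.
\end{abstract}

\section{Introduction}

Color refinement sorts the vertices of a graph by counting homomorphisms
from rooted trees, and much of this information is already present in
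walks. Let $G$ be a graph with adjacency matrix $A$ and degree matrix $D$,
let $\one$ be the all-ones vector, and put
\[
  M_G=\R\langle A,D\rangle\one .
\]
This space is spanned by the homomorphism counts from caterpillars rooted
at an end of the spine. It lies in the space $W_G$ of functions that are
constant on the stable cells of color refinement. The equality $M_G=W_G$
says that every stable cell can be recovered linearly from walks that
record degrees.

Lu and Li~\cite{LuLi} proved this equality for forests and, as their main
result, for cographs. They found a graph on nine vertices for which it
fails, and asked whether it holds for all $P_4$-sparse
graphs~\cite[Question~8.4]{LuLi}. Cographs and $P_4$-sparse graphs belong
to a scale introduced by Babel and Olariu~\cite{BO98}. By a $P_4$ of $G$ we
mean an induced path on four vertices, and $G$ is a \emph{$(q,t)$-graph} if
no set of at most $q$ vertices contains more than $t$ of them. Cographs are
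the $(4,0)$-graphs and $P_4$-sparse graphs are the $(5,1)$-graphs. Our main
result decides every case.

\begin{theorem}\label{thm:range}
Let $q\ge4$ and $t\ge0$ be integers. All $(q,t)$-graphs satisfy $M_G=W_G$
if and only if $t\le\min\{q-4,5\}$.
\end{theorem}

The positive part holds in a larger class. A graph is \emph{p-connected} if
for every partition of its vertices into two nonempty sets, some $P_4$
meets both. The maximal p-connected induced subgraphs of a graph partition
its vertices and are called its \emph{p-components}. A \emph{spider} is a
clique of size at least two with one pendant vertex attached to each of its
vertices. A \emph{quasi-spider} is obtained from a spider by adding at most
one twin, adjacent or not, of a vertex. Let $\cG$ be the class of graphs in
which every p-component
\begin{itemize}[nosep]
\item has at most five $P_4$s, or
\item is a tree, a quasi-spider, or the complement of one of these.
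\end{itemize}

\begin{theorem}\label{thm:class}
Every graph $G\in\cG$ satisfies $M_G=W_G$.
\end{theorem}

The number five cannot be replaced by six. The class $\cG$ contains the
$P_4$-tidy graphs, whose nontrivial p-components are $C_5$, $P_5$,
quasi-spiders and their complements~\cite{GRT}. It also contains the
tree-cographs~\cite{Tinhofer}, which are built from trees by disjoint union
and complementation. Thus Theorem~\ref{thm:class} includes the equality
for forests as well as for cographs. It implies that, for $G\in\cG$, the
space $M_G$ contains the indicator vectors of all orbits exactly when color
refinement finds the orbits. The proof also extends
\cite[Theorem~1.3]{LuLi} from cographs to $\cG$.

\begin{theorem}\label{thm:hom}
Let $G,H\in\cG$ have the same order. If $G$ and $H$ have the same
homomorphism counts from all caterpillars, then they have the same
homomorphism counts from all trees.
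\end{theorem}

Here a hypothesis on both graphs is needed, even if $G$ is a cograph. We
show this in Section~\ref{sec:beyond}, which answers
\cite[Question~8.5]{LuLi}. We also answer the second part of
\cite[Question~8.6]{LuLi}, and prove that for vertex-colored graphs the
range in Theorem~\ref{thm:range} becomes $t\le\min\{q-4,4\}$.

\medskip
As in~\cite{LuLi}, the proof compares two graphs whose orders may differ.
Passing to complements and components leads to isometries between their
walk spaces under which all degrees are shifted by a constant. For cographs
one can always decompose further. We also have to treat graphs that are
connected and have connected complements, and here the main task is to show
that the shift is zero. The tool is a divisibility condition on shifts,
which comes from Gauss's lemma for power series in noncommuting variables.
Once the shift is zero, leaves can be removed and recorded as colors, both
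in the graph and in its complement. This reduces the problem to one
infinite family and a few graphs on at most eight vertices, which we treat
directly.

\subsection*{Related work}
The closest work is that of Lu and Li~\cite{LuLi}. From it we take the
shift operation, the decomposition of $M_G$ by types of components, their
theorem on complements of the wrong order, and the nine-vertex example,
which gives the negative part of Theorem~\ref{thm:range}. We need colored
versions of the decomposition and of the theorem on complements, so we
include short forms of their proofs. Removing leaves by matrix operations
is due to McKay~\cite{McKay}.

Lu~\cite{Lu} studies the lattice $\Z\langle A,D\rangle\one$ and shows that
it equals $\Z^n$ for almost all graphs. He observes that in this case an
intertwining isometry fixing $\one$ must be a permutation.
Lemma~\ref{lem:exact} is a variant of this observation, and
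Lemma~\ref{lem:gauss} makes it usable in the presence of a shift.

The description of color refinement by tree counts is due to
Dvo\v r\'ak~\cite{Dvorak} and to Dell, Grohe and Rattan~\cite{DGR}; for
caterpillar counts see \v Cern\'y~\cite{Cerny}. The theory of p-components
was developed by Jamison and Olariu~\cite{JO} and is surveyed
in~\cite{BO99}.

\subsection*{Organisation}
Section~\ref{sec:prelim} introduces matches between colored graphs.
Sections~\ref{sec:integrality} and~\ref{sec:complements} restrict their
shifts, and Section~\ref{sec:structure} describes the graphs in $\cG$ that
cannot be decomposed. The positive results are proved in
Section~\ref{sec:proof}. Section~\ref{sec:beyond} completes the proof of
Theorem~\ref{thm:range} and gives the other counterexamples.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and nonempty. We write $n=n_G$ for the order of
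$G$ and $\delta(G)$ for its minimum degree. A \emph{leaf} is a vertex of
degree one, and a \emph{co-leaf} is a leaf of the complement $\co G$. A
graph is \emph{indecomposable} if it has at least two vertices and both it
and its complement are connected. For a set $X$ of vertices, $\one_X$ is
its indicator vector and $E_X=\diag(\one_X)$. We use the normalized inner
product and put
\[
  \av{f,g}=\frac1n\sum_vf(v)g(v),\qquad \av f=\av{f,\one},\qquad
  Rf=\av f\one,\qquad L=D-A .
\]

A \emph{colored graph} is a graph with an arbitrary assignment of colors to
its vertices. Uncolored graphs are regarded as monochromatic. A
\emph{class} is a nonempty set consisting of all vertices with a given
color and degree; a \emph{degree class} consists of all vertices with a
given degree. By a \emph{polynomial} $p$ we mean a noncommutative
polynomial in $A$, $D$ and the diagonal projections onto the colors. Let
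$M_G$ be the space of all vectors $p\one$. It is invariant under $R$, and
under $E_X$ for every class $X$.

Equitable partitions are required to refine the coloring. The coarsest one
is the stable partition, and $W_G$ is spanned by the indicator vectors of
its cells. Since $W_G$ is invariant under all polynomials, $M_G\subseteq
W_G$. Neither space changes under complementation, because
$A_{\co G}=nR-I-A_G$ and $D_{\co G}=(n-1)I-D_G$.

\subsection{Matches}

\begin{definition}
A \emph{match with shift $s$} from a colored graph $G$ to a colored graph
$H$ is a linear isometry $\Phi$ of $M_G$ onto $M_H$ that intertwines the
projections onto the colors and satisfies
\[
  \Phi\one=\one,\qquad A_H\Phi=\Phi(A_G+sR),\qquad D_H\Phi=\Phi(D_G+sI).
\]
It is \emph{exact} if $M_G=W_G$, $M_H=W_H$, and $\Phi$ sends indicator
vectors of stable cells to indicator vectors of stable cells.
\end{definition}

Each class $X$ of $G$ corresponds to a class $X'$ of $H$ with
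$\Phi E_X=E_{X'}\Phi$. Their degrees differ by $s$, so $s$ is an integer.
The inverse of $\Phi$ is a match with shift $-s$. Moreover $\Phi$ is also a
match from $\co G$ to $\co H$, with shift
\begin{equation}\label{eq:coshift}
  s'=n_H-n_G-s .
\end{equation}
Exactness is unaffected by taking inverses or complements.

The numbers $\av{p\one}$ are the \emph{moments} of $G$. They determine all
inner products $\av{p_1\one,p_2\one}$. Hence a match with shift zero exists
if and only if $G$ and $H$ have the same moments, and it is then given by
$p\one\mapsto p\one$; compare \cite[Lemma~2.4]{LuLi}.

\begin{lemma}\label{lem:exact}
Let $\Phi$ be a match from $G$ to $H$. If $\one_X\in M_G$ and $\Phi\one_X$
has integer entries, then $\Phi\one_X$ is an indicator vector. If these
hypotheses hold for every cell $X$ of some equitable partition of $G$, then
$\Phi$ is exact.
\end{lemma}

\begin{proof}
The vector $g=\Phi\one_X$ satisfies $\av{g,g-\one}=0$, and $k(k-1)>0$ for
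integers $k\ne0,1$. This proves the first statement. The given equitable
partition refines the stable one and its indicator vectors lie in
$M_G\subseteq W_G$. So it is the stable partition and $M_G=W_G$. The images
of these vectors are the indicator vectors of a partition of $V(H)$, and
they span $M_H$. By the invariance of $M_H$ this partition is equitable,
and the same reasoning applies to it.
\end{proof}

\subsection{Disconnected graphs}
Two connected colored graphs have the same \emph{type} if they have the
same moments. The types of $G$ are those of its components. Let
$V_\tau=V_\tau(G)$ be the union of the components of type $\tau$, and let
$M_\tau$ be the space of all vectors $p\one_{V_\tau}$. The next lemma is a
colored form of \cite[Lemma~4.1]{LuLi}.

\begin{lemma}\label{lem:types}
The space $M_G$ is the orthogonal sum of the spaces $M_\tau$. A match from
$G$ to $H$ with shift zero sends $\one_{V_\tau(G)}$ to $\one_{V_\tau(H)}$
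for every $\tau$. If $G$ has only one type, then restriction to any
component is a match with shift zero.
\end{lemma}

\begin{proof}
The projection $P$ onto $\ker L$ averages over components, and a single
polynomial in $L$ represents it in both $G$ and $H$. The operator $PpP$
multiplies the indicator vector of a component by the moment of $p$ in that
component. Choose $p$ so that these moments are different for different
types occurring in $G$ or $H$. Interpolation then gives polynomials
$p_\tau$ with $p_\tau\one=\one_{V_\tau}$ in both graphs. This proves the
first two statements. The third holds because the moments of $G$ are
weighted averages of those of its components.
\end{proof}

\section{Integrality of shifts}\label{sec:integrality}

Let $\Lambda_G$ be the smallest additive group of vectors that contains
$\one$ and is invariant under $A$ and under $E_X$ for all classes $X$.
Since $nR\Lambda_G\subseteq\Z\one$, we have $\Lambda_{\co G}=\Lambda_G$. A
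set $X$ of vertices is \emph{integral} if $\one_X\in\Lambda_G$. For
example, classes and degree classes are integral.

\begin{lemma}\label{lem:gauss}
Let $\Phi$ be a match from $G$ to $H$ with shift $s$, and let
$f\in\Lambda_G$. Then $s\av f\in\Z$ and $\Phi f$ has integer entries. In
particular, $\Phi$ is exact if $G$ has an equitable partition into integral
sets.
\end{lemma}

\begin{proof}
For a nonempty word $w=X_1\cdots X_k$ in the classes of $G$ put
$f_w=E_{X_1}AE_{X_2}\cdots AE_{X_k}\one$. These vectors generate
$\Lambda_G$. Define $f'_w$ in the same way from the corresponding classes
of $H$, and form the series
\[
  F=\sum_w\av{f_w}\,w,\qquad F'=\sum_w\av{f'_w}\,w
\]
in noncommuting variables. We can compute $\av{f'_w}$ in $M_G$ by replacing
each $A$ with $A+sR$. Expanding the product gives
$F'=F+sF^2+s^2F^3+\cdots$, that is,
\[
  (1-sF)(1+sF')=1 .
\]
Both factors have constant term $1$ and rational coefficients with bounded
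denominators. Fix a prime $\ell$, and let $i,j\ge0$ be minimal such that
$\ell^i(1-sF)$ and $\ell^j(1+sF')$ have no denominator divisible by $\ell$.
These two series are nonzero modulo $\ell$. Noncommutative power series
over a field have no zero divisors, as one sees from the homogeneous parts
of lowest degree. So the product $\ell^{i+j}$ is nonzero modulo $\ell$, and
$i=j=0$. Thus all numbers $s\av{f_w}$ are integers.

The identity $\Phi(E_XAf)=E_{X'}(A_H\Phi f-s\av f\one)$ now shows, by
induction on the length of $w$, that $\Phi f_w$ has integer entries. The
last statement follows from Lemma~\ref{lem:exact}.
\end{proof}

We call a colored graph \emph{lean} if no match from it to any colored
graph has negative shift. Let $e(X)$ denote the number of edges inside $X$.

\begin{lemma}\label{lem:negative}
\begin{enumerate}[label=(\alph*)]
\item Suppose that a match from $G$ has shift $-\theta n_G<0$. Then
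$\theta n_G\le\delta(G)$, so that $\theta<1$, and every integral set $X$
satisfies
\[
  \theta|X|\in\Z,\qquad 2e(X)\ge\theta|X|^2 .
\]
\item A colored graph is lean if it has a nonempty independent integral
set. This applies to every connected graph with a leaf and at least three
vertices.
\item A colored graph with at least two types is lean.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be a match from $G$ to $H$ with shift $s$. In (a), the first
claim holds because degrees in $H$ are nonnegative. By
Lemmas~\ref{lem:gauss} and~\ref{lem:exact}, $\theta|X|=-s\av{\one_X}$ is an
integer and $g=\Phi\one_X$ is an indicator vector. Therefore
$0\le n_G\av{g,A_Hg}=2e(X)-\theta|X|^2$. Part (b) follows. For (c), note
that $L_H\Phi=\Phi(L_G+s(I-R))$. By Lemma~\ref{lem:types}, $M_G$ contains a
nonzero vector of $\ker L_G$ orthogonal to $\one$. So $s$ is an eigenvalue
of $L_H$, and $s\ge0$.
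\end{proof}

\section{Complements with too few vertices}\label{sec:complements}

The following proposition adds trees to \cite[Theorem~5.1]{LuLi}. We count
$K_1$ and $K_2$ as stars.

\begin{proposition}\label{prop:complement}
Let $F_1$ and $F_2$ be colored graphs of orders $n_1$ and $n_2$, each of
which has at least two types or is a tree other than a star. If
$c<\min\{n_1,n_2\}$, then there is no match from $\co{F_1}$ to $F_2$ with
shift $c-n_1$.
\end{proposition}

\begin{proof}
Suppose that there is one, and use it to identify the two walk spaces with
a single space $M$. On $M$ we have
\begin{equation}\label{eq:sum}
  A_1+A_2=cR-I,\qquad D_1+D_2=(c-1)I .
\end{equation}
The situation is symmetric in $F_1$ and $F_2$.

\emph{Case 1: both graphs have at least two types.} Here we follow Lu and
Li. The signless Laplacians $Q_i=D_i+A_i$ are positive semidefinite and
have sum $cR+(c-2)I$. So each has at most one eigenvalue larger than $c-2$
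on $M$, counted with multiplicity. Hence $F_1$ has a type $\tau$ with
$Q_1\preceq(c-2)I$ on $M_\tau$, and $F_2$ has such a type $\sigma$.

The Perron vectors of $A$ and $Q$ in a connected graph lie in its walk
space, since they are multiples of spectral projections of $\one$.
Moreover $\lambda_{\max}(Q)\ge\lambda_{\max}(L)$ and
$\lambda_{\max}(Q)\ge2\lambda_{\max}(A)$. Thus $c$ is not an eigenvalue of
$L_1$ on $M_\tau$ or of $L_2$ on $M_\sigma$, and the adjacency spectral
radii $a$ and $b$ of the components of types $\tau$ and $\sigma$ are at
most $c/2-1$. By symmetry assume $a\ge b$.

Choose $u\in M_\tau$ with $A_1u=au$ and $\av u>0$, and let
$y=\one_{V_\sigma(F_2)}$. Since $L_2y=0$ and $L_1+L_2=c(I-R)$, the vector
$y-\av y\one$ lies in the $c$-eigenspace of $L_1$. It is therefore
orthogonal to $M_\tau$, and $\av{u,y}=\av u\av y$. Let $P$ be the
orthogonal projection onto $M_\sigma$ and let $B$ be the restriction of
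$A_2+(a+1)I$ to $M_\sigma$. Then $I\preceq B\preceq(c-1)I$, and
\eqref{eq:sum} gives $BPu=c\av uy$. We obtain the contradiction
\[
  \av u\av y=\av{Pu,y}=c\av u\av{B^{-1}y,y}\ge\frac c{c-1}\av u\av y .
\]

For the other cases suppose that $F_1=T$ is a tree of order $n$, and apply
Lemma~\ref{lem:negative}(a) to $\co T$. The sizes of the degree classes
become integers when multiplied by $\theta$, and hence so do $n$ and the
degree sum $2n-2$ of $T$. Thus $\theta=1/2$ and $n=2c$.

\emph{Case 2: both graphs are trees.} Both have order $2c$ and average
degree $2-1/c$. By \eqref{eq:sum} we have $4-2/c=c-1$, which has no integer
solution.

\emph{Case 3: $F_2$ has at least two types.} Let $Y$ be the set of leaves
of $T$ and let $Y'$ be the corresponding degree class of $F_2$. Call a
vertex of $T$ a \emph{parent} if it is adjacent to a leaf. Suppose that
$Y'$ meets two types, and let $u,u'$ be the indicator vectors of these two
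parts of $Y'$. Since $E_YA_1E_Y=0$, equation \eqref{eq:sum} gives
$0=\av{u,A_2u'}=c\av u\av{u'}$, which is false. So some type $\tau$ of
$F_2$ avoids $Y'$.

Let $c-1-d$ be a degree that occurs in $V_\tau$, and let $u$ be the
indicator vector of the vertices of $V_\tau$ with this degree. As a
function on $T$, the vector $u$ is supported on vertices of degree $d\ge2$.
Since $E_{Y'}$ annihilates $u$ and $A_2u$, we have
$E_YA_1u=c\av u\one_Y$. So $u$ has the value $c\av u\ne0$ at every parent,
and all parents have degree $d$. In particular $d$ is unique, so
$u=\one_{V_\tau}$ and $A_2u=(c-1-d)u$. Put $r=c-d\ge1$ and $f=u/(c\av u)$.
Then $n=2(d+r)$, and on $T$ we have
\begin{equation}\label{eq:tree}
  (A_1+rI)f=\one,\qquad f=1\text{ at parents},\qquad
  f=0\text{ at vertices of degree}\ne d .
\end{equation}
Let $v_0v_1\cdots v_m$ be a longest path in $T$. The equation at $v_1$
gives $f(v_2)=1-r$. So $v_2$ is not a parent and $m\ge4$.

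Suppose that $r=1$. The parents $v_1,v_{m-1}$ and their leaves account for
$2d=n-2$ vertices. As $v_2$ is not a parent, this forces $m=5$. The set
$\{v_2,v_3\}$ is integral: it is a degree class if $d\ge3$, and its
indicator vector is $\one-\one_Y-A_1\one_Y$ if $d=2$. It is independent in
$\co T$, contrary to Lemma~\ref{lem:negative}(b).

So $r\ge2$, and $v_2$ has degree $d$. Each of the $d$ branches at $v_2$
contains a parent with $d-1$ leaves, whence $n\ge d^2+1$. If
$\mu=\max|f|$, then $\mu\ge r-1$, and $(r-d)\mu\le1$ by \eqref{eq:tree}.
This gives $r\le d$, so $d^2+1\le4d$ and $(d,r)$ is $(2,2)$, $(3,2)$ or
$(3,3)$.

For $(2,2)$, equation \eqref{eq:tree} gives the values $1,-1,2,-2,3,\dots$
at $v_1,v_2,\dots$, although $f(v_m)=0$. For $(3,2)$ we have $n=10$, and
$T$ consists of $v_2$, three parents and six leaves. Its four vertices of
degree three span only three edges in $\co T$, contrary to
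Lemma~\ref{lem:negative}(a). For $(3,3)$, the two neighbours of $v_2$ other
than $v_3$ are parents, so $f(v_3)=5$. Then $v_3$ also has degree three and
is not a parent. The edge $v_2v_3$ and its four branches give $n\ge14$,
whereas $n=12$.
\end{proof}

\section{Indecomposable graphs}\label{sec:structure}

\subsection{The decomposition into p-components}
A \emph{module} is a set of vertices that all have the same neighbours
outside it, and a graph is \emph{prime} if it has only trivial modules. A
p-connected graph is \emph{separable} if its vertices can be partitioned
into nonempty sets $K$ and $S$ so that every \emph{crossing} $P_4$, that
is, every $P_4$ meeting both sets, has its inner vertices in $K$ and its
ends in $S$. We say that $G$ is \emph{framed} if it has a separable
p-component, the \emph{frame}, such that all other vertices are adjacent to
all of $K$ and to none of $S$. There may be no other vertices. The
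complement of a framed graph is framed, with $K$ and $S$ exchanged. We use
the following published results.

\begin{enumerate}[label=(S\arabic*)]
\item Every indecomposable graph is p-connected or framed~\cite{JO}.
\item In a separable graph every vertex lies on a crossing $P_4$, and the
components of $G[S]$ and of $\co G[K]$ are modules. A p-connected graph
with at least two vertices is separable if and only if the prime graph
obtained by shrinking its maximal proper modules to single vertices is a
split graph~\cite{JO,BO99}.
\item A p-connected $(q,q-4)$-graph has fewer than $q$ vertices, or is a
spider or the complement of a spider~\cite{BO98}.
\item A prime graph with an induced $C_4$ contains, as an induced subgraph,
$\co{P_5}$, the $2\times3$ grid, or $C_4$ with pendant vertices at two
adjacent vertices~\cite{HR}.
\end{enumerate}

A spider on $2k$ vertices has $\binom k2$ $P_4$s. So (S3) with $q=9$ shows
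that a p-connected graph with at most five $P_4$s has at most eight
vertices. A nontrivial p-connected induced subgraph of a tree or
quasi-spider is again a tree or quasi-spider, and in particular has a leaf.
Hence $\cG$ is closed under induced subgraphs as well as complementation.
By (S2), a leaf of the frame lies in $S$ and is a leaf of the whole graph.

\subsection{Graphs without leaves}
A \emph{barbell} consists of two disjoint triangles $b_1a_1a_1'$ and
$b_2a_2a_2'$, in which $a_1,a_1',a_2,a_2'$ have degree two, and a possibly
empty set $Z$ of common neighbours of $b_1$ and $b_2$. The edges inside $Z$
are arbitrary. We require $b_1$ and $b_2$ to be adjacent unless $|Z|=1$;
the one barbell in which they are not adjacent is denoted by $B_7$.

Let $B_8$ be obtained from $P_6$ by substituting $K_2$ for both ends. The
\emph{exceptional graphs} are $C_5$, $B_8$, the two graphs obtained from
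$P_5$ by substituting $K_2$ for one end and $P_3$ or $K_3$ for the other,
and the complements of these. Each is p-connected, has exactly five $P_4$s,
and has neither a leaf nor a co-leaf.

\begin{lemma}\label{lem:nonseparable}
Let $G$ be a nontrivial p-connected graph with at most five $P_4$s and
without leaves and co-leaves. If $G$ is not separable, then $G$ is
exceptional or is $B_7$ or $\co{B_7}$.
\end{lemma}

\begin{proof}
A graph that is not split contains an induced $C_4$, $\co{C_4}$ or
$C_5$~\cite{FH}. The grid in (S4) has six $P_4$s, while $C_5$ and the last
graph in (S4) have five. Since every vertex of $G$ lies on a $P_4$, an
induced subgraph with five $P_4$s is all of $G$. By (S2) and (S4), either
$G=C_5$, or we may assume after complementation that $G$ contains an
induced path $P=12345$. This path has two $P_4$s, and there are one, two or
three vertices outside it.

The \emph{trace} of an outside vertex $v$ is its set of neighbours on $P$.
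Call $v$ \emph{mixed} if its trace is neither empty nor all of $P$, and let
its \emph{cost} be the number of $P_4$s through $v$ in $P+v$. Up to
reflection the mixed traces are as follows.
\[
\begin{array}{c|l}
\text{cost}&\text{traces}\\\hline
1&1,\ 2,\ 12,\ 23\\
2&3,\ 13,\ 24,\ 123,\ 134,\ 234,\ 1234,\ 1245\\
3&124,\ 1235\\
4\text{ or }5&14,\ 15,\ 125,\ 135
\end{array}
\]

\emph{Every outside vertex is mixed.} At least one is. Otherwise $P$ is a
module, and a $P_4$ meeting both $P$ and the rest has exactly one vertex in
$P$, which can be chosen in five ways. Suppose that $u$ is adjacent to all
of $P$. As $u$ has two non-neighbours, $n=8$ and $u$ is not adjacent to
some mixed vertex $v$. Since $\co P$ is $2$-edge-connected, there are two
non-adjacent pairs $i,j$ on $P$ with $v\sim i$ and $v\not\sim j$. Each
gives a $P_4$, namely $v\,i\,u\,j$. Then five $P_4$s avoid the eighth
vertex, which is impossible. Next, a vertex $u$ with empty trace is
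adjacent to two other outside vertices, and forms a $P_4$ of the form
$u\,v\,i\,j$ with each mixed $v$. If two vertices are mixed, we get at
least $2+2+2$ $P_4$s. If only one is, then it is adjacent to $1$ and $5$
and has cost at least two, and the two vertices with empty trace again
bring the total to six.

\emph{Every cost is one.} Otherwise $n\le7$. If $n=6$, the outside vertex
is adjacent to $1$ and $5$ and has degree at most three, so its cost is at
least four. So $n=7$, the outside vertices $x$ and $y$ have costs one and
two respectively, and no $P_4$ contains both. Since $x$ is not adjacent to
both $1$ and $5$, we may assume $y\sim1$. If $y$ has trace $1245$, then
$x\not\sim y$, the trace of $x$ is $12$ or $23$ up to reflection, and
$x\,2\,y\,5$ is a $P_4$. So $y$ has trace $13$, $123$, $134$ or $1234$, and
$x\sim5$. If $x\sim y$, then $1\,y\,x\,5$ is a $P_4$. If not, then $x$ has
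trace $45$, and $y\,3\,4\,x$ or $1\,y\,4\,x$ is a $P_4$. Each case is a
contradiction.

Now take outside vertices $y\sim1$ and $x\sim5$. They are distinct. They
are not adjacent, since they would otherwise lie on an induced cycle of
length at least five and $G$ would have more than five $P_4$s. If $n=7$,
their traces are therefore $12$ and $45$, and $G=B_7$.

Let $n=8$ and let $z$ be the third outside vertex. No $P_4$ contains two
outside vertices. Suppose that some trace is $1$ or $5$; we may assume that
$y$ has trace $1$. Then $y\sim z$. Any trace of $z$ other than $1$ would
give a $P_4$ of the form $y\,z\,i\,j$ with $i,j\ge2$. So $z$ has trace $1$
and is not adjacent to $x$, the trace of $x$ is $45$, and $G=B_8$.
Otherwise $y$ and $x$ have traces $12$ and $45$, and by symmetry $z$ has
trace $2$, $12$ or $23$. We have $z\not\sim x$ because of $2\,z\,x\,5$, and
the trace $23$ is then excluded by $z\,3\,4\,x$. So $\{1,y,z\}$ is a module
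inducing $P_3$ or $K_3$, and $G$ is exceptional.
\end{proof}

\begin{lemma}\label{lem:framed}
Let $G$ be a framed graph without leaves whose frame has at most five
$P_4$s. If $S$ is not independent, then $n\ge6$, $\delta(G)=2$, and $G$ is
a barbell or has exactly one or two co-leaves. If $S$ is independent and
$K$ is a clique, then $G$ has a co-leaf.
\end{lemma}

\begin{proof}
For $u\in S$ call $N_u=N(u)\cap K$ the \emph{row} of $u$. By (S2), the rows
are nonempty proper subsets of $K$ with union $K$ and empty intersection.
Adjacent vertices of $S$ have equal rows, and non-adjacent vertices of $K$
lie in the same rows. The number of crossing $P_4$s is therefore
\begin{equation}\label{eq:count}
  \sum_{\{u,v\}\subseteq S}w(N_u,N_v),\qquad
  w(N,N')=|N\setminus N'|\cdot|N'\setminus N| .
\end{equation}
Write $K=\{1,2,\dots\}$ and recall that $|K|+|S|\le8$.

Suppose that $S$ is not independent. Then some row $N$ is repeated, and
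$|S|\ge3$. Since there is no leaf, every row of size one is repeated. If
$|K|=2$, both rows occur exactly twice and $G$ is a barbell.

Let $|K|=3$, and let $\alpha_i\ne1$ and $\beta_i$ be the multiplicities of
the rows $\{i\}$ and $K\setminus\{i\}$. The sum \eqref{eq:count} is
$\sum_{i<j}(\alpha_i\alpha_j+\beta_i\beta_j)+2\sum_i\alpha_i\beta_i$. If
all $\alpha_i$ vanish, then all $\beta_i$ are positive and, up to
relabelling, $\beta=(2,1,1)$. The co-leaves are then $2$ and $3$. Otherwise
assume $\alpha_1\ge2$. If also $\alpha_2\ge2$, a row containing $3$ brings
the sum to at least eight, and similarly for $\alpha_3$. So
$\alpha_2=\alpha_3=0$ and $\beta_1\ge1$, which forces $\alpha_1=2$ and
$\beta_1=1$. Now $1$ is the only co-leaf. In both cases a row of size two
occurs only once, and its vertex has degree two.

Let $|K|\ge4$. If there are only two different rows, they are complementary
and the sum is at least six. So $|K|=|S|=4$ and the rows are $N,N,N',N''$,
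where $N,N',N''$ are different, $|N'|,|N''|\ge2$, and
$w(N,N')+w(N,N'')\le2$. Up to relabelling there are three cases.
\begin{itemize}[nosep]
\item $N=\{1\}$. A row missing $1$ must be, say, $N'=\{2,3\}$. Then
$N''\supseteq\{1,4\}$, so $w(N',N'')\ge2$.
\item $N=\{1,2\}$. No row misses both $1$ and $2$, so one misses only $2$
and the other only $1$. This forces $N'=\{1,3\}$ and $N''=\{2,4\}$.
\item $N=\{1,2,3\}$. If $N'$ and $N''$ both contained $4$, we would have
$w(N,N')+w(N,N'')\ge3$. So $N''=\{1,2\}$ and $N'=\{3,4\}$.
\end{itemize}
In each case the sum is at least six. This proves the first statement.

Finally suppose that $S$ is independent, $K$ is a clique and there is no
co-leaf. Counting edges and non-edges between $S$ and $K$ gives
$2|S|+2|K|\le|S||K|$. Hence $|S|=|K|=4$, and the edges between them form
$C_8$ or $2C_4$. The sum \eqref{eq:count} is then $12$ or $16$, a
contradiction.
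\end{proof}

\begin{proposition}\label{prop:leafless}
Let $G\in\cG$ be indecomposable and have neither a leaf nor a co-leaf. Then
$G$ is exceptional, or one of $G$ and $\co G$ is a barbell.
\end{proposition}

\begin{proof}
By (S1), $G$ is framed, or is p-connected and not separable. The frame, or
$G$ itself, has no leaf or co-leaf and thus has at most five $P_4$s. Apply
Lemma~\ref{lem:framed} to $G$ and $\co G$, or Lemma~\ref{lem:nonseparable}
to $G$.
\end{proof}

\subsection{Excluding negative shifts}

\begin{proposition}\label{prop:lean}
Let $G\in\cG$ be indecomposable. If $G$ is not exceptional and $\co G$ is
not a tree, then $G$ is lean under every coloring.
\end{proposition}

\begin{proof}
Suppose that a match from $G$ to $H$ has shift $-\theta n<0$. By
Lemma~\ref{lem:negative}, $G$ has no leaf and no independent degree class.

First let $G$ be framed. Suppose that $S$ is independent. Vertices outside
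the frame have degree at least $|K|$, which exceeds all degrees in $S$. For
$k\in K$ choose a non-neighbour $u\in S$. By (S2), $k$ is adjacent to every
neighbour of $u$ and also to a vertex of $S$, so $\deg k>\deg u$. Thus the
vertices of minimum degree all lie in $S$ and form an independent degree
class. We conclude that $S$ is not independent.

If the frame has at most five $P_4$s, Lemma~\ref{lem:framed} shows that at
most two vertices have maximum degree. Then $\theta\ge1/2$ and
$\theta n\ge3>\delta(G)$, which is impossible. So the frame of $\co G$ is a
tree or a quasi-spider, and its set of inner vertices is not a clique. By
(S2), two non-adjacent inner vertices lie on a $4$-cycle. Hence this frame
is a spider with a non-adjacent twin added to a vertex of the clique. The
remaining vertices of the clique are the vertices of maximum degree in
$\co G$. They form an independent degree class of $G$, a contradiction.

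Now let $G$ be p-connected and not separable. Quasi-spiders are separable,
so $G$ has at most five $P_4$s and $n\le8$. The denominator $g\ge2$ of
$\theta$ divides the size of every degree class. This excludes $B_7$ and
its complement, whose degree classes have sizes two and five. By
Lemma~\ref{lem:nonseparable}, $F=\co G$ has a leaf. Since $F$ is connected
and has a cycle, it also has a vertex of degree at least three. So $g$ is a
proper divisor of $n$ and $\theta n\le n-4$. This leaves $(n,g)=(6,3)$,
$(8,4)$ and $(8,2)$.

For $(6,3)$, the graph $F$ has three leaves, and the other vertices form a
triangle, which is an independent degree class of $G$. For $(8,4)$, it has
four leaves and four vertices of a common degree $d$. The latter induce a
connected graph with $2d-2$ edges, that is, $C_4$, a triangle with a
pendant vertex, or $K_4$. Then $F$ has $12$, $7$ or $6$ $P_4$s,
respectively.

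For $(8,2)$ the shift is $-4$, and $F$ has maximum degree three. Let $X$
and $Y$ be its sets of vertices of degree three and one. The set $X$
corresponds to the isolated vertices of $H$, and $A_H$ corresponds to
$4R-I-A_F$. On $M_G$ the product of this operator with $E_X$ therefore
vanishes in both orders. This gives
\[
  A_F\one_X=\tfrac12|X|\,\one-\one_X,\qquad
  E_XA_F\one_Y=\tfrac12|Y|\,\one_X .
\]
Evaluating the first equation at a leaf shows that $|X|=2$. The degree sum
of $F$ is then $18-|Y|\ge16$, so $|Y|=2$. By the second equation each
vertex of $X$ is adjacent to one leaf. Hence $F-Y=C_6$, which has six
$P_4$s.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

If $G\in\cG$ has an exceptional induced subgraph $Q$, then $Q$ is a
p-component of $G$. Indeed, $Q$ does not occur in a tree, a quasi-spider or
the complement of one, and it already has five $P_4$s. No leaf of $G$ is
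adjacent to a vertex of $Q$, because $Q$ is connected and has no dominating
vertex, so such a leaf would form a $P_4$ with three vertices of $Q$.

A colored graph is \emph{admissible} if its underlying graph is in $\cG$
and all its exceptional induced subgraphs are monochromatic. Complements
and induced subgraphs of admissible graphs are admissible.

\begin{theorem}\label{thm:main}
Every match between admissible colored graphs is exact.
\end{theorem}

\begin{proof}
Let $\Phi$ be a counterexample from $G$ to $H$ with $n_G+n_H$ minimal. Let
$s$ be its shift and define $s'$ by \eqref{eq:coshift}. Taking inverses and
complements gives four minimal counterexamples, with shifts $s$, $-s$, $s'$
and $-s'$. Each of the following steps applies to all four.

\emph{Step 1: $G$ has at least three vertices and is not exceptional.} By
Lemma~\ref{lem:gauss} it suffices to find an equitable partition into
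integral sets in the excluded graphs, up to complementation. If $n\le2$, or
if $G$ is a monochromatic $C_5$ or $B_8$, the classes form one. In the
other two exceptional graphs use the names from the end of the proof of
Lemma~\ref{lem:nonseparable}. The vertex $2$ is the only one of degree
four. Its non-neighbours form an integral set, which splits by degree into
$\{4\}$ and $\{5,x\}$. Then $\one_{\{3\}}=A\one_{\{4\}}-\one_{\{5,x\}}$
lies in $\Lambda_G$, and splitting $\{1,y,z\}$ by degree completes the
partition.

\emph{Step 2: if $G$ is disconnected, then it has at least two types and
$s>0$.} Suppose that there is only one type. By Lemma~\ref{lem:types},
$\Phi$ induces a match from each component of $G$ to $H$, and these are
exact by minimality. So $M_H=W_H$, and $\Phi^{-1}$ sends the indicator
vectors of the stable cells of $H$ to vectors with integer entries. By
Lemma~\ref{lem:exact}, $\Phi$ is exact. Thus $G$ has at least two types,
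and $s\ge0$ by Lemma~\ref{lem:negative}(c).

Suppose that $s=0$. Then $G$ and $H$ have the same types. For each type
$\tau$, all matches with shift zero between a component of $G$ and a
component of $H$ of this type are exact. So if $p\one$ is the indicator
vector of a stable cell in one of these components, then $p\one_{V_\tau}$
is an indicator vector both in $G$ and in $H$. The vectors obtained in this
way span $M_G$ and define a partition, which is therefore equitable. Again
$\Phi$ is exact by Lemma~\ref{lem:exact}.

\emph{Step 3: if $G$ is connected and has a leaf, then $s>0$.} By
Lemma~\ref{lem:negative}(b) we only have to exclude $s=0$. Let $Y$ be the
set of leaves and $Y_i$ the set of leaves of color $i$. Since
$\av{\one_Y,A\one_Y}=0$, the leaves of $H$ are independent as well. In both
graphs $AE_{Y_i}A$ is the diagonal matrix that counts adjacent leaves of
color $i$. Delete the leaves, and add these counts to the color of every
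remaining vertex. The resulting colored graphs $G^\circ$ and $H^\circ$ are
admissible, because no leaf is adjacent to an exceptional subgraph.

The projections onto the new colors are given by the same polynomials in
$G$ and in $H$. So are the new adjacency and degree matrices, which are
$(I-E_Y)A(I-E_Y)$ and $(I-E_Y)D-AE_YA$. As the leaves make up the same
proportion of both graphs, $\Phi$ restricts to a match from $G^\circ$ to
$H^\circ$, which is exact by minimality. The stable cells $C$ of $G^\circ$,
together with the nonempty sets with indicator vectors $E_{Y_i}A\one_C$,
form an equitable partition of $G$ to which Lemma~\ref{lem:exact} applies.
This contradicts the choice of $\Phi$.

\emph{Step 4: $s=s'=0$.} Otherwise one of the four shifts is positive, and
we may assume $s>0$. Then $H$ is not lean, and it is connected by Step~2.
By Steps~1 and~2 and Proposition~\ref{prop:lean}, $\co H$ has at least two
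types or is a tree other than a star. Steps~2 and~3, applied to the match
from $\co H$ to $\co G$, give $-s'>0$. The same reasoning now shows that
$G$ has at least two types or is a tree other than a star. But the match
from $\co G$ to $\co H$ has shift $c-n_G$, where
\[
  c=n_G+s'=n_H-s<\min\{n_G,n_H\}.
\]
This contradicts Proposition~\ref{prop:complement}.

\emph{Step 5: barbells.} We now know that $n_G=n_H$ and that $G$ is
indecomposable, without leaves or co-leaves. By
Proposition~\ref{prop:leafless} we may assume that $G$ is a barbell. Put
$K=\{b_1,b_2\}$, $S_j=\{a_j,a_j'\}$ and $S=S_1\cup S_2$. The set $K$
consists of the vertices of maximum degree, and
$\one_Z=(I-E_K)(A\one_K-\one)$. So $K$, $S$ and $Z$ are integral, and
$\Phi$ sends them to the parts $K',S',Z'$ of a partition of $V(H)$. The
sizes of the parts and the numbers of edges between them are preserved.
Hence each vertex of $Z'$ is adjacent to both vertices of $K'$ and to none
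of $S'$.

On vectors supported on $Z$, the adjacency and degree matrices of $G[Z]$
act as $(I-E_K)A$ and $D-2I$, and likewise in $H$. So if $Z$ is nonempty,
$\Phi$ restricts to a match from $G[Z]$ to $H[Z']$, which is exact by
minimality. It remains to extend the stable partition of $G[Z]$ to a
partition of $G$ as in Lemma~\ref{lem:exact}.

If $b_1$ and $b_2$ have the same color and $S_1$ and $S_2$ have the same
multiset of colors, add $K$ and the partition of $S$ by color. Otherwise
some vector of $M_G$ has different values at $b_1$ and $b_2$, and therefore
$\one_{\{b_j\}}\in M_G$ for $j=1,2$. The image of $\one_{\{b_j\}}$ is
supported on the two vertices of $K'$, and both its entries and their
squares have sum $1$. So it is an indicator vector. Then
$\one_{S_j}=(I-E_K)A\one_{\{b_j\}}-\one_Z$ also has an image with integer
entries, and we add $\{b_1\}$, $\{b_2\}$ and the partitions of $S_1$ and
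$S_2$ by color. In both cases the partition is equitable and $\Phi$ is
exact, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:class} and~\ref{thm:hom}]
Uncolored graphs in $\cG$ are admissible. The identity of $M_G$ is a match,
and its exactness gives $M_G=W_G$. For a word $w$, the number
$\one^Tw(A,D)\one$ counts homomorphisms from a caterpillar. So under the
hypothesis of Theorem~\ref{thm:hom} there is a match from $G$ to $H$ with
shift zero. It is exact, so the stable partitions have the same cell sizes
and the same quotient matrix. These data determine all tree counts.
\end{proof}

\section{Beyond five paths}\label{sec:beyond}

\subsection{The range is sharp}
Write $B_8$ as a path $p_1p_2p_3p_4$ with triangles $p_1xx'$ and $p_4yy'$.
Let $G_1$ be obtained by attaching a leaf $z$ to $p_4$. Lu and Li
\cite[Proposition~8.1]{LuLi} showed that $M_{G_1}\ne W_{G_1}$, as follows.
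Let $f$ be $1$ at $x,x',y,y'$, be $-2$ at $p_2,p_3$, and be zero elsewhere.
Then $Af=f$, $Df=2f$ and $\av f=0$, so $f\perp M_{G_1}$. Color refinement
distinguishes $p_1$ from $p_4$, then $\{x,x',p_2\}$ from $\{y,y',p_3\}$,
and then isolates $p_2$ and $p_3$. So $f\in W_{G_1}$.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Let $t\le\min\{q-4,5\}$. A $(q,t)$-graph is then a $(t+4,t)$-graph. By
(S3), each of its p-components is a spider or the complement of one, or has
fewer than $t+4$ vertices and hence at most $t$ $P_4$s. So the graph lies
in $\cG$ and Theorem~\ref{thm:class} applies.

Every $P_4$ of $G_1$ consists of $p_2$, $p_3$ and one of the six pairs
\[
  xp_1,\quad x'p_1,\quad p_1p_4,\quad p_4y,\quad p_4y',\quad p_4z .
\]
These pairs form a tree, so a set of $m\ge4$ vertices contains at most
$\min\{m-3,6\}$ $P_4$s. Thus $G_1$ is a $(q,t)$-graph whenever
$t>\min\{q-4,5\}$.
\end{proof}

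\begin{proposition}
All colored $(q,t)$-graphs satisfy $M_G=W_G$ if and only if
$t\le\min\{q-4,4\}$.
\end{proposition}

\begin{proof}
In this range no p-component is exceptional, so every coloring is
admissible and Theorem~\ref{thm:main} applies. Outside it, the count above
shows that $B_8$ is a $(q,t)$-graph. If $p_4$ receives a color of its own,
then $f$ again lies in $W_G$ and is orthogonal to $M_G$.
\end{proof}

\subsection{Two questions of Lu and Li}
The next two propositions give negative answers to Question~8.5 and to the
second part of Question~8.6 of~\cite{LuLi}.

\begin{proposition}
There are a cograph $G$ and a graph $H$, both on $40$ vertices, that have
the same caterpillar counts and are distinguished by color refinement.
\end{proposition}

\begin{proof}
Let $G$ consist of two disjoint copies of
$(K_4\sqcup\co{K_4})\vee(3K_2\vee3K_2)$, where $\vee$ is the join, and put
\[
  B=\begin{pmatrix}3&12&0\\4&7&4\\0&12&0\end{pmatrix},\qquad
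  B'=\begin{pmatrix}0&9&6\\3&10&2\\6&6&0\end{pmatrix},\qquad
  T=\frac12\begin{pmatrix}-1&3&0\\1&1&0\\0&0&2\end{pmatrix}.
\]
The graph $G$ has an equitable partition with cell sizes $m=(8,24,8)$ and
quotient matrix $B$. Let $H$ have an equitable partition with the same cell
sizes and quotient matrix $B'$. The required $10$-regular graph on $24$
vertices and the three biregular bipartite graphs exist, since
$m_iB'_{ij}=m_jB'_{ji}$ and $B'_{ij}\le m_j$.

The matrix $T$ is a quotient form of the switching matrix of Godsil and
McKay~\cite{GM}. It commutes with the common degree matrix
$\Delta=\diag(15,15,12)$ and satisfies $TB=B'T$, $T\one=\one$ and $mT=m$.
Hence $m\,w(B,\Delta)\one=m\,w(B',\Delta)\one$ for every word $w$, and the
caterpillar counts agree. But $G$ has a vertex of degree $15$ with no
neighbour of degree $12$, and $H$ does not.
\end{proof}

\begin{proposition}
There is a distance-hereditary graph $G$ with $M_G\ne W_G$ in which no
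eigenvector of $A$ is supported in a single degree class.
\end{proposition}

\begin{proof}
Attach a new leaf to every vertex of $G_1$. The resulting graph $G$ is
built by adding pendant vertices and twins, so it is distance-hereditary.
Extend $f$ by zero and let $f'$ be its copy on the new leaves. Then
$Af=f+f'$, $Af'=f$, $Df=3f$ and $Df'=f'$, so $f\perp M_G$. The stable
partition of $G$ separates old vertices from new ones and induces an
equitable partition of $G_1$, so $f\in W_G$. An eigenvector supported in
one degree class vanishes on all old vertices or on all new ones. The
eigenvalue equation at those vertices shows that it vanishes everywhere.
\end{proof}

\subsection{Questions}
Steps~2 and~3 in the proof of Theorem~\ref{thm:main} use little about the
class $\cG$. The restriction on the p-components with leaves is needed for
Step~4. This suggests the first question below. The second arises because
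the graph $G_1$ does not show that Theorem~\ref{thm:hom} is sharp.

\begin{question}
Does $M_G=W_G$ hold for every graph built from single vertices by disjoint
union, complementation and the addition of pendant vertices?
\end{question}

\begin{question}
For which pairs $(q,t)$ with $t>\min\{q-4,5\}$ do caterpillar counts
determine tree counts among $(q,t)$-graphs?
\end{question}

\section*{AI disclosure}
This paper was written by an AI assistant. No proof relies on a computer
search.

\end{document}
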